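\documentclass[english]{scrartcl}

\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathrm{D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gap}{gap}

\title{\LARGE Uncoupled Stabilization of All Regular Equilibria Without a Common Clock Using Lie Bracket Approximations}
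\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We consider agents who each control one coordinate of a point $x$ and measure only the absolute value of one component of an unknown map $F(x)$. Learning in games and price adjustment in markets both lead to the question whether one rule, fixed in advance, can make the zeros of all such maps stable. For large classes of time-invariant rules the answer is known to be negative. We prove that it is positive if the agents may use sinusoids. For every number of agents there is a single control law under which every regular zero of every smooth map is locally uniformly asymptotically stable, with an algebraic rate. The law uses no communication, no stored measurements and no bounds on $F$. The phases of the sinusoids are arbitrary, so the agents need not be synchronized. As a consequence, one uncoupled learning rule stabilizes all regular Nash equilibria of all finite games of a given size, and one derivative-free price mechanism stabilizes all regular competitive equilibria. The proof combines Lie brackets that carry information around directed cycles with an exact averaging theorem for oscillators of unknown phase.
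\end{abstract}

\section{Introduction}
A basic question in game theory, in the theory of markets and in decentralized control is whether independent agents can settle at an equilibrium that none of them is able to compute. Each agent notices whether its own equilibrium condition is violated. It does not know the conditions of the others, and the variable that would repair the violation may belong to another agent. The second difficulty is typical of mixed Nash equilibria, where a player is made indifferent by the strategies of the opponents alone.

We work with the following model. There are $n$ agents. Agent $j$ controls the velocity of a real variable $x_j$, and it observes $x_j$ and a residual $F_j(x_1,\ldots,x_n)$. The equilibria are the zeros of the unknown map $F=(F_1,\ldots,F_n)$. We ask for a \emph{universal} rule, that is, one rule under which every zero with an invertible Jacobian is asymptotically stable, whatever $F$ may be.

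In economics, $x_j$ is a price and $F_j$ is an excess demand. The classical rule $\dot x_j=F_j(x)$ can be unstable~\cite{Scarf}. Newton-type mechanisms do converge~\cite{Smale}, but they use the Jacobian of $F$, and Saari and Simon~\cite{SaariSimon} showed that time-invariant mechanisms cannot do with substantially less. Jordan~\cite{Jordan83} proved that no time-invariant mechanism is locally stable at all regular equilibria if it leaves a price unchanged whenever the corresponding market clears.

In game theory, a rule is called \emph{uncoupled} if no player uses the payoff functions of the others. Hart and Mas-Colell~\cite{HMC03} proved that no time-invariant uncoupled $C^1$ dynamics on the strategy space makes the equilibrium a hyperbolic sink in all games near a three-player example from~\cite{Jordan93}. Under follow-the-regularized-leader dynamics, only strict equilibria are asymptotically stable~\cite{Vlatakis}. Auxiliary states help for individual games~\cite{ShammaArslan}. The work closest to our question is due to Toonsi and Shamma~\cite{TS23,TS25}. They show that each regular completely mixed equilibrium is stabilized by some higher-order uncoupled dynamics, which is designed for the game at hand. They also show that their class contains no universal rule, by constructing two games whose equilibria cannot be stabilized simultaneously.

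Positive results for rules that are fixed in advance are of two kinds. Randomized search with memory leads to Nash equilibria in generic games~\cite{FosterYoung,GermanoLugosi,HMC06}. These are probabilistic statements on long-run play, and they do not assert Lyapunov stability. Deterministic methods from extremum seeking control use periodic perturbations~\cite{Frihauf,Duerr,Poveda,Rodrigues}. They imitate gradient-type play, and therefore need a property such as diagonal dominance, monotonicity or the existence of a potential. They also need parameters that suit the game, and they lead only to a neighborhood of the equilibrium. As far as we know, it has remained open whether a universal deterministic rule exists at all.

We show that it does. Our starting point is an idea that Suttner and Sun~\cite{SuttnerSun} used for formation control. Each agent applies pairs of sinusoids with private frequencies and arbitrary phases. The amplitudes depend on the value of a local potential function and vanish with it. Near the target, the remainder terms of the averaging procedure are then of higher order than the Lie bracket term. Closeness to the target thus replaces the usual large frequency parameter, and one obtains asymptotic stability with nothing to tune. This is the feature that a universal rule needs.

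The analysis in~\cite{SuttnerSun} relies on the fact that the local potentials are parts of one global potential, so that brackets of length two suffice. For a general map $F$ this fails, and we add two ingredients. The first is a family of long Lie brackets that transport gradient information around directed cycles of agents, without knowledge of who influences whom. The second is an averaging theorem. Long brackets are usually generated by resonances between the inputs~\cite{SussmannLiu,Liu}, which would require the agents to agree on phases. We show that a sufficiently rich class of brackets can be generated without such resonances, and that all harmful error terms can be cancelled exactly. Our result is local and it is an existence theorem. The coefficients of the law come from a fixed point argument, and the guaranteed convergence is very slow.

Section~\ref{sec:basics} fixes the notation. Section~\ref{sec:regular} recalls regular equilibria and proves a descent estimate. The control law, the main theorem and its consequences for games and markets are stated in Section~\ref{sec:control}, and the theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:discussion} relates it to the literature, and Section~\ref{sec:conclusions} lists some open questions.

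\section{Basic definitions and notation}\label{sec:basics}
Smooth means of class $C^\infty$. On $\R^n$ we use the Euclidean norm $|\cdot|$ and the norm $|y|_4=(\sum_j y_j^4)^{1/4}$. The vector with components $y_j^3$ is denoted by $y^3$. We write $\mathbb{T}^r=\R^r/(2\pi\mathbb{Z})^r$ for the torus and $\ii$ for the imaginary unit.

A vector field $X=\sum_jf_j\partial_j$ acts on functions as a derivation. The \emph{Lie bracket} is $[X,Z]=(\DD Z)X-(\DD X)Z$, and $(\ad X)Z=[X,Z]$. If $\Phi_s$ is the flow of a vector field $P$, then the pullback $\Phi_s^*X=(\DD\Phi_s)^{-1}(X\circ\Phi_s)$ satisfies
\begin{equation}\label{eq:pullback}
\tfrac{\mathrm{d}}{\mathrm{d}s}\,\Phi_s^*X=\Phi_s^*[P,X].
\end{equation}
Estimates of the form $O(\cdot)$ for functions of $x$ refer to a neighborhood of a given point $x^*$, and they are uniform in all angle variables. A smooth map \emph{vanishes to order $k$} if it is $O(|x-x^*|^k)$. An iterated bracket of $k$ vector fields that vanish to order $2$ vanishes to order $k+1$.

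An \emph{edge} is an ordered pair $(i,j)$ of elements of $\{1,\ldots,n\}$, where $i=j$ is allowed. A \emph{closed walk} from $i_0$ is a sequence of $s\geq1$ edges $(i_0,i_1),(i_1,i_2),\ldots,(i_{s-1},i_s)$ with $i_s=i_0$.

\section{Regular equilibria and descent estimates}\label{sec:regular}

\subsection{Regular equilibria}\label{sec:games}
Let $F$ be a smooth map from an open subset of $\R^n$ to $\R^n$. A point $x^*$ is a \emph{regular zero} of $F$ if $F(x^*)=0$ and $\DD F(x^*)$ is invertible. We explain how Nash equilibria, including those on the boundary of the strategy space, fit into this notion.

Consider a finite game with $N$ players, in which player $i$ has $m_i\geq2$ actions. A mixed strategy $p_i$ is a point of the unit simplex in $\R^{m_i}$. The \emph{payoff vector} $\pi_i(p)\in\R^{m_i}$ lists the expected payoffs of the actions of player $i$. It is a multilinear function of the strategies of the other players. A profile $p^*$ is a \emph{Nash equilibrium} if each $p_i^*$ is a best response, that is, if its support $S_i$ consists of maximizers of $\pi_i(p^*)$.

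\begin{definition}
A Nash equilibrium $p^*$ is \emph{regular} if the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item For every $i$, the set $S_i$ contains all maximizers of $\pi_i(p^*)$.
\item Suppose that $\xi=(\xi_1,\ldots,\xi_N)$ is such that, for every $i$, the vector $\xi_i$ is supported in $S_i$ and has sum zero, and $\DD\pi_i(p^*)\xi$ is constant on $S_i$. Then $\xi=0$.
\end{enumerate}
\end{definition}
For Lebesgue almost every game of a given size, all equilibria are regular~\cite{Harsanyi}.

For each player we extend $\pi_i$ multilinearly to all $p$ with $\sum_ap_{k,a}=1$ for every $k$. Let $\lambda_i$ be the unique number with $\sum_a\max\{p_{i,a}+\pi_{i,a}-\lambda_i,0\}=1$, and define
\begin{equation}\label{eq:residual}
G_{i,a}:=\max\{p_{i,a}+\pi_{i,a}-\lambda_i,0\}-p_{i,a},\qquad \zeta_i:=\min_a|p_{i,a}+\pi_{i,a}-\lambda_i|.
\end{equation}
These are Lipschitz functions of $(p_i,\pi_i)$. The vector $G_i$ is the right-hand side of the target projection dynamics from~\cite{Friesz}. Its components have sum zero, and $G_i=0$ if and only if $p_i$ is a best response.

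\begin{lemma}\label{lem:game}
Let $p^*$ be a regular Nash equilibrium, and let $n=\sum_i(m_i-1)$. Then $\zeta_i>0$ at $p^*$ for every $i$. Delete from each $p_i$ and each $G_i$ the component with index $\min S_i$, and call the remaining vectors $x\in\R^n$ and $F(x)\in\R^n$. Then $F$ is smooth near the point $x^*$ that corresponds to $p^*$, and $x^*$ is a regular zero of $F$.
\end{lemma}
\begin{proof}
At $p^*$ we have $\lambda_i=\max_a\pi_{i,a}$. By (i), the number $p_{i,a}+\pi_{i,a}-\lambda_i$ is positive for $a\in S_i$ and negative otherwise. This remains true near $p^*$. There, $\lambda_i$ is a polynomial in $p$, and $G_{i,a}$ equals $\pi_{i,a}-\lambda_i$ for $a\in S_i$ and $-p_{i,a}$ for $a\notin S_i$. A tangent vector $\xi$ in the kernel of all $\DD G_i(p^*)$ therefore satisfies the hypothesis of (ii), and so $\xi=0$. The deleted components are determined by the others, which proves the claim.
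\end{proof}

\subsection{Descent estimates}\label{sec:descent}
Let $x^*$ be a regular zero of $F$. We write $y=F(x)$ and $J=\DD F(x^*)$. Near $x^*$, the norms $|y|$ and $|x-x^*|$ are comparable. The \emph{influence graph} has the edges $(j,m)$ with $J_{mj}\neq0$. We number its strongly connected components $K_1,K_2,\ldots$ in such a way that the corresponding blocks of $J$ satisfy $J_{\alpha\beta}=0$ for $\beta>\alpha$. Each diagonal block $J_{\alpha\alpha}$ is then invertible. A Greek subscript, as in $y_\alpha$, selects the components that belong to $K_\alpha$.

No information can pass from a later component to an earlier one at the linear level, so we cannot hope to imitate a gradient flow of all of $F$. The next result shows that it suffices to descend within each component, even if the components do so at different orders.

\begin{proposition}\label{prop:descent}
Let $d_\alpha$ and $d$ be integers with $3\leq d_\alpha\leq d$, and let $\Lambda:=\sum_\alpha|y_\alpha|^{d_\alpha}$. Let $X(\theta,x)$ be a vector field near $x^*$ that is smooth in $(\theta,x)$, where $\theta\in\mathbb{T}^r$. Suppose that
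\begin{equation}\label{eq:normalform}
X_\alpha=-\mu_\alpha\,J_{\alpha\alpha}^\top\,y_\alpha^3+O(|y|^{1/3}\Lambda)
\end{equation}
for every $\alpha$, where the function $\mu_\alpha$ lies between two positive multiples of $|y_\alpha|^{d_\alpha-3}$. Then there are $c,\rho>0$ such that, for all $\omega,\varphi\in\R^r$ and $t_0\in\R$, every solution of $\dot x=X(\varphi+t\omega,x)$ with $x(t_0)=x_0$ and $|x_0-x^*|\leq\rho$ exists for $t\geq t_0$ and satisfies
\begin{equation}\label{eq:rate}
|x(t)-x^*|\ \leq\ \frac{c\,|x_0-x^*|}{\big(1+|x_0-x^*|^{d-1}(t-t_0)\big)^{1/(d-1)}}.
\end{equation}
\end{proposition}
\begin{proof}
Since $\DD F(x)=J+O(|y|)$ and $X=O(\Lambda)$, we have along solutions
\[
\dot y_\alpha=-\mu_\alpha J_{\alpha\alpha}J_{\alpha\alpha}^\top y_\alpha^3-\sum_{\beta<\alpha}\mu_\beta J_{\alpha\beta}J_{\beta\beta}^\top y_\beta^3+O(|y|^{1/3}\Lambda).
\]
If $y_\alpha\neq0$, then the gradient of $|y_\alpha|_4$ is the bounded vector $y_\alpha^3/|y_\alpha|_4^3$. Its inner product with the first term is $-\mu_\alpha|J_{\alpha\alpha}^\top y_\alpha^3|^2/|y_\alpha|_4^3$. Hence there are $c_1,c_2>0$ such that the right derivative satisfies
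\[
\tfrac{\mathrm{d}^+}{\mathrm{d}t}|y_\alpha|_4\ \leq\ -c_1|y_\alpha|^{d_\alpha}+c_2\sum_{\beta<\alpha}|y_\beta|^{d_\beta}+c_2|y|^{1/3}\Lambda .
\]
If $y_\alpha=0$, then the right derivative is $|\dot y_\alpha|_4$, and the same estimate holds. Choose $\varepsilon\in(0,1)$ with $c_2\varepsilon/(1-\varepsilon)\leq c_1/2$, and let $V:=\sum_\alpha\varepsilon^\alpha|y_\alpha|_4$. Near $x^*$ we obtain
\[
\tfrac{\mathrm{d}^+}{\mathrm{d}t}V\ \leq\ -\frac{c_1}{2}\sum_\alpha\varepsilon^\alpha|y_\alpha|^{d_\alpha}+O(|y|^{1/3}\Lambda)\ \leq\ -c_3\Lambda\ \leq\ -c_4V^d
\]
with $c_3,c_4>0$. Thus small sublevel sets of $V$ around $x^*$ are forward invariant. Since $V$ is comparable to $|x-x^*|$, integration gives~\eqref{eq:rate}.
\end{proof}

\section{Equilibrium seeking}\label{sec:control}

\subsection{Problem description}
Agent $j\in\{1,\ldots,n\}$ chooses the velocity $\dot x_j$. It knows the current value of $x_j$ and the current value of its \emph{local potential function}
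\begin{equation}\label{eq:potential}
\psi_j(x):=\tfrac12F_j(x)^2 .
\end{equation}
It does not observe the sign of $F_j$, any derivative of $F$, or any variable of another agent. It can generate sinusoids of prescribed frequencies, but it has no control over their phases. The designer of the control law knows the number $n$ and nothing about $F$. In particular, the influence graph is unknown, and there are no bounds on $J$ or $J^{-1}$.

\subsection{Control law and main statement}
We use a control law of the form
\begin{equation}\label{eq:law}
\dot x_j=\psi_j(x)\,u_j(t,x_j),\qquad j=1,\ldots,n,
\end{equation}
where
\begin{equation}\label{eq:inputs}
u_j(t,s):=\sum_{k=1}^{r_j}\Big(h_{j,k,1}(s)\cos(\omega_{j,k}t+\varphi_{j,k})+h_{j,k,2}(s)\sin(\omega_{j,k}t+\varphi_{j,k})\Big).
\end{equation}

\begin{theorem}\label{thm:main}
For every $n\geq1$ there exist integers $d\geq3$ and $r_1,\ldots,r_n$, real polynomials $h_{j,k,1},h_{j,k,2}$, and pairwise distinct frequencies $\omega_{j,k}>0$ with the following property. Let $F$ be any smooth map from an open subset of $\R^n$ to $\R^n$, and let $x^*$ be any regular zero of $F$. Then there are $c,\rho>0$ such that, for all phases $\varphi_{j,k}\in\R$, all $t_0\in\R$ and all $x_0$ with $|x_0-x^*|\leq\rho$, the solution of~\eqref{eq:law} with $x(t_0)=x_0$ exists for all $t\geq t_0$ and satisfies~\eqref{eq:rate}. In particular, $x^*$ is locally uniformly asymptotically stable.
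\end{theorem}

Only $c$ and $\rho$ depend on $F$ and $x^*$. Before we give the proof in Section~\ref{sec:proof}, we describe the mechanism. If $J_{mj}\neq0$, then a motion of agent $j$ changes $\psi_m$ and thereby the motion of agent $m$. Inside a strongly connected component, this effect travels along a closed walk and returns to agent $j$. The round trip is described by an iterated Lie bracket that contains the factor $\partial_j\psi_m$. For a suitable choice of the polynomials, the agents of $K_\alpha$ follow on average the negative gradient of $\sum_{m\in K_\alpha}y_m^4$ with respect to their own variables. This is the situation of Proposition~\ref{prop:descent}.

\begin{remark}\label{rmk:autonomous}
An offset of the clock of an agent only changes its phases, so the agents need no common time origin. One may also regard the angles $\omega_{j,k}t+\varphi_{j,k}$ as private states of agent $j$. The closed loop is then time-invariant, and the product of $\{x^*\}$ with the whole torus of angles is asymptotically stable.
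\end{remark}

\subsection{Application to games and markets}
Fix the numbers of actions $m_1,\ldots,m_N$. Take the functions~\eqref{eq:inputs} from Theorem~\ref{thm:main} for $n=\sum_i(m_i-1)$, and label them $u_{(i,k)}$ with $1\leq k\leq m_i-1$. Given $p_i$ and $\pi_i$, player $i$ computes $\lambda_i$, $G_i$ and $\zeta_i$ as in~\eqref{eq:residual}. Let $a_0$ be the first action with $p_{i,a}+\pi_{i,a}>\lambda_i$, and let $a_1<\cdots<a_{m_i-1}$ be the other actions. The learning rule is $\dot p_i=0$ if $G_i=0$, and otherwise
\begin{equation}\label{eq:rule}
\dot p_i=(1-\chi_i)\,G_i+\frac{\chi_i}{2}\sum_{k=1}^{m_i-1}G_{i,a_k}^2\,u_{(i,k)}(t,p_{i,a_k})\,(\mathbf{e}_{a_k}-\mathbf{e}_{a_0}),
\end{equation}
where the $\mathbf{e}_a$ are the unit vectors and $\chi_i:=\min\{1,\max\{\zeta_i-|G_i|,0\}/|G_i|\}$. The rule is uncoupled. It uses only the player's own strategy, payoff vector and sinusoids, and a player who plays a best response does not move.

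\begin{corollary}\label{cor:games}
For every game of the given size and all phases, rule~\eqref{eq:rule} has unique forward solutions, which remain in the product of the simplices. Every regular Nash equilibrium is locally uniformly asymptotically stable, with an estimate of the form~\eqref{eq:rate}. Hence, in almost every game, all Nash equilibria are asymptotically stable.
\end{corollary}
\begin{proof}
The function $\chi_i|G_i|=\min\{|G_i|,\max\{\zeta_i-|G_i|,0\}\}$ is Lipschitz and at most $|G_i|$. Together with the inequality $\big|G/|G|-G'/|G'|\big|\leq2|G-G'|/|G'|$, this shows that $\chi_iG_i$ is Lipschitz. For each fixed value of $a_0$, the second term of~\eqref{eq:rule} is therefore locally Lipschitz. It vanishes where $\zeta_i=0$, and $a_0$ is locally constant where $\zeta_i>0$. So the right-hand side is a continuous selection of finitely many locally Lipschitz maps, and is thus locally Lipschitz in $p$.

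The components of $\dot p_i$ have sum zero. Suppose that $p_{i,a}=0$. If $\chi_i=0$, then $\dot p_{i,a}=G_{i,a}\geq0$. If $\chi_i>0$, then $|G_i|<\zeta_i$. This forces $p_{i,a}+\pi_{i,a}<\lambda_i$, since otherwise $G_{i,a}\geq\zeta_i$. Hence $a\neq a_0$ and $G_{i,a}=0$, so that $\dot p_{i,a}=0$. The simplices are therefore forward invariant, and solutions exist for all future times.

Near a regular equilibrium we have $\zeta_i>2|G_i|$ and $a_0=\min S_i$. In the coordinates of Lemma~\ref{lem:game}, rule~\eqref{eq:rule} then coincides with~\eqref{eq:law}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}\label{exm:jordan}
In the game from~\cite{Jordan93,HMC03}, three players have two actions each. Player $j$ receives $1$ if its action differs from that of player $j+1$ (modulo $3$), and $0$ otherwise. Near the equilibrium, Lemma~\ref{lem:game} gives $F_j(x)=\frac12-x_{j+1}$. No player has any direct influence on its own residual. Nevertheless the equilibrium is regular, so~\eqref{eq:rule} stabilizes it, as well as the equilibria of all nearby games.
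\end{example}

Next, consider an exchange economy with $n+1$ goods and smooth excess demand. Take the last good as num\'eraire. Let $x_j$ be the logarithm of the price of good $j$, and let $F_j(x)$ be the excess demand for this good. The regular competitive equilibria~\cite{Debreu} are exactly the regular zeros of $F$. Theorem~\ref{thm:main} therefore contains the following statement.

\begin{corollary}\label{cor:prices}
Under the price mechanism~\eqref{eq:law}, every regular equilibrium of every such economy is locally uniformly asymptotically stable. Each price is adjusted on the basis of its own value and the absolute excess demand in its own market, and it does not change while that market clears.
\end{corollary}

\section{Local asymptotic stability analysis of the closed-loop system}\label{sec:proof}
The right-hand side of~\eqref{eq:law} is a combination of the vector fields
\[
X_{j,a}:=x_j^a\,\psi_j\,\partial_j,\qquad j=1,\ldots,n,\quad a=0,1,2,\ldots,
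\]
with sinusoidal coefficients. All of them vanish to order $2$ at the zeros of $F$. We first construct a combination $Y$ of their brackets, then estimate $Y$ near a regular zero, and finally find sinusoids that generate it.

\subsection{Balanced Lie brackets}\label{sec:brackets}
To ensure that nothing depends on $F$, we calculate formally. Let $\mathcal{R}$ be the ring of real polynomials in $x_1,\ldots,x_n$ and in indeterminates that stand for $\psi_1,\ldots,\psi_n$ and all their partial derivatives. In this subsection, functions are elements of $\mathcal{R}$, and vector fields have coefficients in $\mathcal{R}$. All identities remain true when we substitute~\eqref{eq:potential} for any smooth $F$.

A \emph{type} is either an index $j\in\{1,\ldots,n\}$ or an ordered pair $(T,T')$ of types. Let $\LL(j)$ be the real span of the $X_{j,a}$ with $a\geq0$. Let $\LL(T,T')$ be the real span of all $[Z,Z']$ with $Z\in\LL(T)$ and $Z'\in\LL(T')$. A vector field is \emph{balanced} if it belongs to $\LL(T,T)$ for some type $T$. We will see that balanced fields can be generated without synchronization. Define
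\[
A_j(T):=\{f\in\mathcal{R}\mid x_j^af\,\partial_j\in\LL(T)\text{ for all }a\geq0\}.
\]
A set $B\subseteq\mathcal{R}$ is \emph{$j$-coherent} if $B\subseteq A_j(T)$ for a single type $T$. A function $f$ is $j$-coherent if $\{f\}$ is. For example, $\psi_j$ is $j$-coherent. For an edge $e=(i,j)$ we put
\[
g_e:=\partial_i\psi_j,\qquad q_e:=\partial_i^2\psi_j .
\]

\begin{lemma}\label{lem:rules}
\begin{enumerate}[label=(\alph*)]
\item We have $A_j(T)A_j(T')\subseteq A_j(T,T')$. Thus products of $j$-coherent sets are $j$-coherent, and $ff'\partial_j$ is balanced whenever $\{f,f'\}$ is $j$-coherent.
\item Let $e=(i,j)$ be an edge, and let $b$ be an $i$-coherent function. Then $\{b^7g_e,b^7q_e\}$ is $j$-coherent. Moreover, $b^7q_eB$ is $j$-coherent for every $i$-coherent set $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a fixed index $i$, a function $f$ and a vector field $Z$, the product rule gives
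\begin{equation}\label{eq:Gamma}
\Gamma_fZ:=[f\partial_i,\,x_iZ]-[x_if\partial_i,\,Z]=fZ+f\,(Zx_i)\,\partial_i .
\end{equation}
So $\Gamma_f$ multiplies the $i$th component of $Z$ by $2f$ and all other components by $f$. With $i=j$ and $Z=x_j^af'\partial_j$, we obtain part~(a).

For part~(b), let $b\in A_i(T)$. Define types $T_0:=j$ and $T_{k+1}:=(T,T_k)$. Let $\mathcal{N}_k$ be the space of all vector fields $Z$ such that $x_i^ax_j^{a'}Z\in\LL(T_k)$ for all $a,a'\geq0$. By~\eqref{eq:Gamma} we have $\Gamma_b\,\mathcal{N}_k\subseteq\mathcal{N}_{k+1}$. The Jacobi identity gives $[\LL(T,T),\LL(T_k)]\subseteq\LL(T_{k+2})$. Since $b^2\in A_i(T,T)$, it follows that $\Gamma_{b^2}\,\mathcal{N}_k\subseteq\mathcal{N}_{k+2}$. Put $C_0:=\R\psi_j$ and $C_k:=\{f\mid f\partial_j\in\mathcal{N}_k\}$ for $k\geq1$. We claim that
\begin{equation}\label{eq:Ck}
b\,C_k\subseteq C_{k+1}\quad(k\geq1),\qquad b^3\,\partial_iC_k\subseteq C_{k+3}\quad(k\geq0).
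\end{equation}
The first inclusion follows by applying $\Gamma_b$, and for $i=j$ it also holds for $k=0$. To prove the second one, let $f\in C_k$.

Suppose that $i\neq j$. The field $Z:=[b\partial_i,f\partial_j]=b(\partial_if)\partial_j-f(\partial_jb)\partial_i$ belongs to $\mathcal{N}_{k+1}$, because $x_i^ax_j^{a'}Z=[x_i^ab\partial_i,x_j^{a'}f\partial_j]$. The operator $2\Gamma_{b^2}-\Gamma_b\Gamma_b$ deletes the $i$th component and multiplies the others by $b^2$. Applying it to $Z$ shows that $b^3(\partial_if)\partial_j\in\mathcal{N}_{k+3}$.

Suppose that $i=j$. Then $bf\in C_{k+1}$ and $b^2f\in C_{k+2}$. The identity
\[
[x_j^ab\,\partial_j,\ bf\,\partial_j]=\big(x_j^ab^2\,\partial_jf-a\,x_j^{a-1}b^2f\big)\,\partial_j
\]
shows that $b^2\partial_jf\in C_{k+2}$, and hence $b^3\partial_jf\in C_{k+3}$. This proves~\eqref{eq:Ck}.

Starting from $\psi_j\in C_0$, we obtain $b^kg_e\in C_k$ for all $k\geq3$. Consequently,
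\[
b^7q_e=4\,b\cdot b^3\,\partial_i(b^3g_e)-3\,b^3\,\partial_i(b^4g_e)\ \in\ C_7 .
\]
Thus $\{b^7g_e,b^7q_e\}\subseteq C_7\subseteq A_j(T_7)$. Finally, let $B\subseteq A_i(T')$ and $f\in B$. Applying $\Gamma_f$ to the fields $x_j^ab^7q_e\partial_j\in\mathcal{N}_7$ shows that $fb^7q_e\in A_j(T',T_7)$.
\end{proof}

Consider a closed walk with edges $e_\nu=(i_{\nu-1},i_\nu)$, $\nu=1,\ldots,s$. Define
\begin{equation}\label{eq:tau}
b_0:=\psi_{i_0},\qquad b_\nu:=q_{e_\nu}b_{\nu-1}^7,\qquad \tau:=b_1b_2\cdots b_s .
\end{equation}
Then $\tau$ is the product of $\psi_{i_0}^{7+\cdots+7^s}$ and of positive powers of all the $q_{e_\nu}$.

\begin{lemma}\label{lem:walk}
For every edge $e=(j,m)$ of the walk and every integer $k\geq9$, the vector field $(\tau^{2k}/q_e)\,g_e^3\,\partial_j$ is balanced.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rules}(b) and induction, $b_\nu$ is $i_\nu$-coherent, and multiplication by $b_\nu$ turns $i_{\nu-1}$-coherent sets into $i_\nu$-coherent sets. Let $e=e_\nu$. Following the rest of the walk from $m$ to $j$, we see that multiplication by $\tau/b_\nu=b_{\nu+1}\cdots b_s\,b_1\cdots b_{\nu-1}$ turns $m$-coherent sets into $j$-coherent sets.

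We apply this twice. First, the set $\{b_{\nu-1}^7g_e,b_\nu\}$ is $m$-coherent, so $B:=\{(\tau/q_e)g_e,\tau\}$ is $j$-coherent. Second, since $\tau$ is $j$-coherent, the functions $\tau^7g_e$ and $b_\nu\tau^7g_e$ are $m$-coherent, so $\tau^8g_e$ is $j$-coherent. It follows that
\[
\tau^{k-9}\cdot\tau^8g_e\cdot B=\{(\tau^k/q_e)\,g_e^2,\ \tau^kg_e\}
\]
is $j$-coherent. Lemma~\ref{lem:rules}(a) completes the proof.
\end{proof}

Since the influence graph is unknown, we sum over all candidates and give lower orders to larger ones. Let $\mathcal{H}$ be the finite collection of all edge sets of closed walks. For each $H\in\mathcal{H}$ and each vertex $l$ of $H$, fix a closed walk from $l$ with edge set $H$. Write the function~\eqref{eq:tau} of this walk as
\[
\tau_{H,l}=w_{H,l}\,\psi_l^{\sigma_{H,l}},
\]
where $w_{H,l}$ is a product of positive powers of all $q_e$ with $e\in H$. Let $\sigma\geq7$ be a common multiple of all $\sigma_{H,l}$, and put
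\[
L:=4\sigma n^2,\qquad k_{H,l}:=\frac{\sigma\,(L-|H|)}{\sigma_{H,l}},\qquad d_H:=4\sigma(L-|H|)+3,\qquad d:=4\sigma L+3 .
\]
We have $|H|\leq n^2$, $d-d_H\leq L$, $k_{H,l}\geq L-n^2$ and $L\geq28n^2$. These inequalities imply
\begin{equation}\label{eq:orders}
k_{H,l}\geq9,\qquad d_H+2k_{H,l}-1\geq d+1,\qquad \tfrac32\,d_H\geq d+1 .
\end{equation}
Let $\mathcal{I}$ be the set of all triples $\iota=(H,l,e)$ with $H\in\mathcal{H}$, a vertex $l$ of $H$, and $e=(j,m)\in H$. Define
\begin{equation}\label{eq:Y}
Y_\iota:=\frac{\tau_{H,l}^{2k_{H,l}}}{q_e}\,g_e^3\,\partial_j,\qquad Y:=-\sum_{\iota\in\mathcal{I}}Y_\iota .
\end{equation}
By Lemma~\ref{lem:walk}, each $Y_\iota$ is balanced. All these choices depend only on $n$.

\subsection{Boundedness properties}
Now substitute~\eqref{eq:potential}, and let $x^*$ be a regular zero of $F$. We use the notation of Section~\ref{sec:descent}. Let $H_\alpha$ be the set of all edges of the influence graph inside $K_\alpha$. It is the edge set of a closed walk through all vertices of $K_\alpha$. If $K_\alpha$ is a single vertex, this holds because $J_{\alpha\alpha}\neq0$. Put $d_\alpha:=d_{H_\alpha}$ and $\Lambda:=\sum_\alpha|y_\alpha|^{d_\alpha}$. Since $d_\alpha\leq d$, we have $|y|^d=O(\Lambda)$.

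\begin{lemma}\label{lem:bounds}
\begin{enumerate}[label=(\alph*)]
\item The vector field $Y$ is of the form~\eqref{eq:normalform}.
\item Every bracket $[X_{j_1,a_1},[\ldots,[X_{j_k,a_k},Y_\iota]\ldots]]$ with $k\geq1$ and $\iota\in\mathcal{I}$ is $O(|y|^{1/3}\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota=(H,l,e)$ with $e=(j,m)$. We have
\begin{equation}\label{eq:gq}
g_e=y_m\,\partial_jF_m,\qquad q_e=(\partial_jF_m)^2+y_m\,\partial_j^2F_m .
\end{equation}
Therefore the coefficient of $Y_\iota$ is a smooth multiple of $w_{H,l}^{2k_{H,l}-1}\,y_l^{d_H-3}\,y_m^3$.

Suppose that $H$ contains an edge that is not in the influence graph. Then $w_{H,l}(x^*)=0$ by~\eqref{eq:gq}, and $Y_\iota$ vanishes to order $d+1$ by~\eqref{eq:orders}. So do the brackets in~(b). All these fields are $O(|y|\Lambda)$.

Otherwise $H\subseteq H_\alpha$ for some $\alpha$, and $l,m\in K_\alpha$. If $H\neq H_\alpha$, then $d_H>d_\alpha$, and $Y_\iota=O(|y|\Lambda)$. If $H=H_\alpha$, then~\eqref{eq:gq} gives $g_e^3/q_e=(J_{mj}+O(|y|))\,y_m^3$. Summing over $l$ and $e$, we obtain~\eqref{eq:normalform} with
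\[
\mu_\alpha:=\sum_{l\in K_\alpha}\tau_{H_\alpha,l}^{2k_{H_\alpha,l}} .
\]
The $l$th summand is the even power $y_l^{d_\alpha-3}$ times a function that is positive at $x^*$. Thus $\mu_\alpha$ has the required size, and~(a) is proved.

It remains to prove~(b) for $H\subseteq H_\alpha$. Give the weight $1$ to the $y_i$ with $i\in K_\alpha$, and the weight $2/3$ to the other $y_i$. Let $\mathcal{O}(s)$ be the ideal of smooth germs at $x^*$ that is generated by the monomials in $y$ of weight at least $s$. Partial derivatives map $\mathcal{O}(s)$ into $\mathcal{O}(s-1)$. The coefficient of any $X=X_{i,a}$ lies in $\mathcal{O}(4/3)$, and its derivatives lie in $\mathcal{O}(2/3)$. Hence, if $Z$ has coefficients in $\mathcal{O}(s)$, then $[X,Z]$ has coefficients in $\mathcal{O}(s+1/3)$. The coefficient of $Y_\iota$ lies in $\mathcal{O}(d_\alpha)$, and every element of $\mathcal{O}(s)$ is $O((|y_\alpha|+|y|^{3/2})^s)$. So the brackets in~(b) are
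\[
O\big(|y_\alpha|^{d_\alpha+1/3}+|y|^{3d_\alpha/2}\big),
\]
which is $O(|y|^{1/3}\Lambda)$ by~\eqref{eq:orders}.
\end{proof}

\subsection{Averaging}\label{sec:averaging}
It would not be enough to approximate $Y$. An error of lower order than $Y$ can dominate near $x^*$, however small its coefficient is. The aim of this subsection is an exact statement, Proposition~\ref{prop:exact}.

Let $\g=\g_1\oplus\cdots\oplus\g_M$, $M\geq2$, be a finite-dimensional real graded Lie algebra. That is, $[\g_k,\g_l]\subseteq\g_{k+l}$, where $\g_k=0$ for $k>M$. Suppose that $\g_1=\mathfrak{e}_1\oplus\cdots\oplus\mathfrak{e}_n$. The space $\mathfrak{e}_j$ will represent the vector fields of agent $j$. We fix a norm $|\cdot|$ on the complexification of $\g$ that is a sum of norms of the homogeneous components. The \emph{dilation} $\Delta_\lambda$ is the Lie algebra endomorphism that multiplies $\g_k$ by $\lambda^k$.

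A \emph{monomial} of type $j$ is an element of the complexification of $\mathfrak{e}_j$, and it has length one. A monomial of type $(T,T')$ is a bracket of monomials of types $T$ and $T'$, and its length is the sum of their lengths. We abbreviate $S(Z,\vartheta):=Z\ee^{\ii\vartheta}+\bar Z\ee^{-\ii\vartheta}$. A \emph{signal} is a map
\begin{equation}\label{eq:signal}
v\colon\mathbb{T}^r\to\g,\qquad v(\theta)=w+\sum_{k=1}^rS(Z_k,\theta_k),
\end{equation}
with $w\in\g$ and monomials $Z_k$ of lengths $\ell_k$, together with a frequency vector $\omega\in\R^r$ for which
\[
\gap(v):=\min\Big\{|\langle\kappa,\omega\rangle|\ \Big|\ \kappa\in\mathbb{Z}^r,\ 0<\textstyle\sum_k|\kappa_k|\leq M\Big\}
\]
is positive. For $r=0$ the gap is $\infty$. The signal is \emph{basic} if $w=0$ and all $\ell_k=1$. In a basic signal each angle belongs to a single agent, as in~\eqref{eq:inputs}.

To a signal we associate the space $\PP$ of those trigonometric polynomials $\mathbb{T}^r\to\g$ whose coefficient of $\ee^{\ii\langle\kappa,\theta\rangle}$ has no component of degree less than $\sum_k|\kappa_k|\ell_k$. It contains $v$, and it is a nilpotent Lie algebra under the pointwise bracket. Only modes with $\sum_k|\kappa_k|\leq M$ occur in it. Let $\|P\|$ be the sum of the norms of the Fourier coefficients of $P$. The bracket is bounded in this norm by a constant that depends only on $\g$. Write $\dot P$ for the derivative of $P$ in the direction $\omega$. For $v,P\in\PP$ define
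\begin{equation}\label{eq:gauge}
v^P:=\ee^{\ad P}v-\int_0^1\ee^{s\ad P}\dot P\,\mathrm{d}s\ \in\ \PP .
\end{equation}
This is the Lie transform of averaging theory; see, e.g.,~\cite{SVM}. In the simply connected group of $\g$ it reads $v^P=\operatorname{Ad}(\gamma)v-\dot\gamma\gamma^{-1}$ with $\gamma=\exp P$. Hence $(v^P)^Q=v^{Q*P}$, where $Q*P=\log(\exp Q\exp P)\in\PP$ is given by the finite Baker--Campbell--Hausdorff series. Formula~\eqref{eq:gauge} commutes with dilations. If $v$ and $\omega$ are multiplied by the same nonzero real number, then so is $v^P$.

\begin{lemma}\label{lem:average}
Suppose that the gap is at least $\gamma_0>0$.
\begin{enumerate}[label=(\alph*)]
\item For every $v\in\PP$ there is $R\in\PP$, depending continuously on $v$, such that $v^R$ is constant. If the components of $v$ of degree at most $k$ are constant, then $v^R$ has the same components in these degrees.
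\item Let $v,P\in\PP$ be such that $v^P=z$ is constant. Let $v',Q\in\PP$ be such that $\delta:=\|Q\|+\|(v')^Q-v\|\leq1$. Then there is $P'\in\PP$, depending continuously on $(v',Q,P)$, such that $z':=(v')^{P'}$ is constant and $|z'-z|+\|P'-P\|\leq C\delta$. Here $C$ depends only on $\g$, on $\gamma_0$, and on bounds for $|z|$ and $\|P\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $k=1,\ldots,M$ in turn, let $\dot R_k$ be the degree $k$ component of the current element minus its mean, let $R_k$ be its primitive of mean zero, and transform by $R_k$. This makes the component of degree $k$ constant and does not affect lower degrees. Take $R:=R_M*\cdots*R_1$.

We record an estimate. For any constant $z$, the norm $\|\dot R_k\|$ is at most the distance of the current element from $z$, and $\|R_k\|\leq\|\dot R_k\|/\gamma_0$. By~\eqref{eq:gauge} and induction on $k$, we obtain $\|R\|+|v^R-z|\leq C\|v-z\|$, where $C$ depends only on $\g$, $\gamma_0$ and bounds for $|z|$ and $\|v-z\|$.

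(b) We have $((v')^Q)^P=z+\ee^{\ad P}((v')^Q-v)=z+O(\delta)$. Apply~(a) and the estimate to this element, and take $P':=R*P*Q$.
\end{proof}

\begin{definition}\label{def:attainable}
A homogeneous element $w\in\g$ is \emph{attainable} if for every $\delta>0$ there are a basic signal $v$ and $P\in\PP$ such that $v^P$ is constant and
\[
|v^P-w|\leq\delta,\qquad\|P\|\leq\delta,\qquad\gap(v)\geq1/\delta .
\]
We let $W$ denote the span of the attainable elements.
\end{definition}
The space $W$ is graded. Rescaling $v$ and $\omega$ shows that real multiples of attainable elements are attainable.

\begin{lemma}\label{lem:eliminate}
Let $v$ be a signal~\eqref{eq:signal} with $w\in W$ and $\gap(v)\geq\gamma_0$, where $0<\gamma_0<\infty$. Suppose that $v^P=z$ is constant. Then, for every $\varepsilon>0$, there are a basic signal $v'$ and $P'$ such that $z':=(v')^{P'}$ is constant and
\[
|z'-z|\leq\varepsilon,\qquad\|P'\|\leq\|P\|+\varepsilon,\qquad\gap(v')\geq\gamma_0 .
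\]
If $r=0$, $P=0$, and $w$ ranges over a compact subset of $W$, then $z'$ can be chosen to depend continuously on $w$.
\end{lemma}
\begin{proof}
We modify $v$ in finitely many steps. In each step we construct a signal $v'$ on a larger torus with $\gap(v')\geq\gamma_0$, and an element $Q$, such that $\|Q\|+\|(v')^Q-v\|$ is as small as we like. The old space $\PP$ embeds isometrically into the new one. By Lemma~\ref{lem:average}(b), each step then changes $z$ and $P$ by arbitrarily small amounts.

\emph{Removal of the constant.} Fix a basis of $W$ that consists of attainable elements. Using the positive and negative parts of the coordinates of $w$, write $w$ as a sum of terms $aw_0$, where $w_0\in\g_k$ is a basis element or its negative, and $a\geq0$ is continuous in $w$. We remove these terms one at a time. Take a basic signal $v_0$ and an element $P_0$ for $w_0$ and $\delta$ as in Definition~\ref{def:attainable}, on new angles. With $\lambda:=a^{1/k}$, put
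\[
v':=v-aw_0+\Delta_\lambda v_0,\qquad Q:=\Delta_\lambda P_0 .
\]
Then $\|Q\|=O(\delta)$ and $(v')^Q=\ee^{\ad Q}(v-aw_0)+\Delta_\lambda(v_0^{P_0})=v+O(\delta)$. A combination $\langle\kappa,\omega\rangle$ of order at most $M$ that involves a new frequency has modulus at least $1/\delta-O(1)$. So the gap is at least $\gamma_0$ for small $\delta$. If $w$ ranges over a compact set, then in each step one $\delta$ and one pair $(v_0,P_0)$ serve for all $w$. The frequencies are then independent of $w$, and all other data are continuous in $w$. This proves the last assertion.

\emph{Removal of the brackets.} Suppose that $v=v_0+S([Z_1,Z_2],\theta_0)$, where $Z_1,Z_2$ are monomials, $v_0$ collects the other terms, and $\theta_0$ has frequency $\omega_0$. Replace $\theta_0$ by four new angles $\vartheta_1,\ldots,\vartheta_4$, and embed the old space $\PP$ by setting $\theta_0=\vartheta_1+\vartheta_2$. For large $\Omega$, choose the frequencies and monomials
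\begin{align*}
(\nu_1,\nu_2,\nu_3,\nu_4)&:=(\Omega,\ \omega_0-\Omega,\ -\sqrt2\,\Omega,\ \sqrt3\,\Omega),\\
(U_1,U_2,U_3,U_4)&:=(\ii Z_1,\ Z_2,\ 2^{1/4}Z_1,\ 3^{1/4}Z_2).
\end{align*}
The embedding respects the degree condition in the definition of $\PP$, since the lengths of $U_1$ and $U_2$ add up to that of $[Z_1,Z_2]$. A combination of frequencies stays bounded as $\Omega\to\infty$ only if its coefficients at the new angles satisfy $\kappa_1=\kappa_2$ and $\kappa_3=\kappa_4=0$. In that case it is a combination of the old frequencies of no greater order. So the gap is at least $\gamma_0$ for large $\Omega$. Put
\[
Q_1:=\sqrt\Omega\,\sum_{k=1}^4S\Big(\frac{U_k}{\ii\nu_k},\vartheta_k\Big),\qquad v':=v_0+\dot Q_1=v_0+\sqrt\Omega\,\sum_{k=1}^4S(U_k,\vartheta_k).
\]
Since $\|Q_1\|=O(\Omega^{-1/2})$ and $\|\dot Q_1\|=O(\Omega^{1/2})$, formula~\eqref{eq:gauge} gives
\[
(v')^{Q_1}=v_0+\tfrac12[Q_1,\dot Q_1]+O(\Omega^{-1/2}).
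\]
The mean of $\frac12[Q_1,\dot Q_1]$ is $\Omega\sum_k[U_k,\bar U_k]/(\ii\nu_k)$. The terms with $k=1,3$ cancel, and the terms with $k=2,4$ add up to $O(1/\Omega)$. The coefficient of $\ee^{\ii(\vartheta_1+\vartheta_2)}$ is
\[
\frac{\Omega}{2\ii}\Big(\frac1{\nu_1}-\frac1{\nu_2}\Big)[U_1,U_2]=[Z_1,Z_2]+O(1/\Omega).
\]
Apart from the conjugate mode, all other modes have bounded coefficients and frequencies of order $\Omega$. Their sum is $\dot Q_2$ for some $Q_2\in\PP$ with $\|Q_2\|=O(1/\Omega)$. For $Q:=Q_2*Q_1$ we obtain $\|Q\|+\|(v')^Q-v\|=O(\Omega^{-1/2})$.

This step replaces one monomial by four shorter ones. After a number of steps that depends only on the types of the monomials in $v$, the signal is basic.
\end{proof}

\begin{lemma}\label{lem:leading}
\begin{enumerate}[label=(\alph*)]
\item Let $v$ be a signal~\eqref{eq:signal} with $w\in W$, and let $v^P=z$ be constant. If $z$ has no components of degree less than $k$, then its component $z_k\in\g_k$ is attainable.
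\item If $Z,Z'$ are monomials of the same type that are built from real elements of the $\mathfrak{e}_j$, then $[Z,Z']\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $v',P',z'$ from Lemma~\ref{lem:eliminate}, with $\gamma_0:=\min\{1,\gap(v)\}$ and $\varepsilon:=\lambda^k$ for some $\lambda\in(0,1)$. Consider the basic signal $\lambda^{-k}\Delta_\lambda v'$, with all frequencies multiplied by $\lambda^{-k}$. Its gap is at least $\lambda^{-k}\gamma_0$. The element $\Delta_\lambda P'$ has norm at most $\lambda(\|P\|+1)$, and it transforms this signal into the constant $\lambda^{-k}\Delta_\lambda z'=z_k+O(\lambda)$. Let $\lambda\to0$.

(b) Let $Z$ be any complex monomial of length $k$, and let $v:=S(Z,\theta)$ with frequency $1$. For $Q:=S(-\ii Z,\theta)$ we have $\dot Q=v$. Hence $v^Q$ equals $\frac12[Q,\dot Q]=-\ii[Z,\bar Z]$ plus terms of degree at least $3k$. By Lemma~\ref{lem:average}(a) and part~(a), the element $-\ii[Z,\bar Z]$ belongs to $W$.

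Now write $T(z_1,\ldots,z_k)$ for the monomial of type $T$ with entries $z_1,\ldots,z_k$. The expression
\[
\big[\,T(z_1,\ldots,z_k),\ \overline{T(z_1',\ldots,z_k')}\,\big]
\]
is sesquilinear in each pair $(z_l,z_l')$. It lies in the complexification of $W$ whenever $z_l=z_l'$ for all $l$. Polarization in one pair after the other shows that it always lies there. For real entries it is real, and so it belongs to $W$.
\end{proof}

\begin{proposition}\label{prop:exact}
If $\eta\in W$ lies in the center of $\g$, then there are a basic signal $v$ and $P\in\PP$ with $v^P=\eta$.
\end{proposition}
\begin{proof}
Choose a graded complement $W'$ of $W$ in $\g$, and let $\Pi$ be the projection onto $W$ along $W'$. Let $\mathcal{B}$ be the closed unit ball around $\eta$ in $W$. By Lemma~\ref{lem:eliminate}, there is a continuous map $z\colon\mathcal{B}\to\g$ with $|\Pi z(w)-w|\leq1$ such that each $z(w)$ is a transform of a basic signal. The map $w\mapsto\eta+w-\Pi z(w)$ sends $\mathcal{B}$ into itself, so it has a fixed point by Brouwer's theorem. Thus there are a basic signal $v$ and $P\in\PP$ such that
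\[
v^P=\eta+\eta'\qquad\text{with a constant }\eta'\in W'.
\]
Since $\eta$ is central, we have $(v-\eta)^P=v^P-\eta=\eta'$. Suppose that $\eta'\neq0$. By Lemma~\ref{lem:leading}(a), applied to the signal $v-\eta$, the lowest nonzero component of $\eta'$ lies in $W$. It also lies in $W'$, because $W'$ is graded. This contradiction shows that $\eta'=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first choose the control law. Each field $Y_\iota$ in~\eqref{eq:Y} is balanced. So it is a finite real combination of brackets $[Z,Z']$, where $Z$ and $Z'$ are iterated brackets of the $X_{j,a}$ of one type $T_\iota$. Fix such representations, and let $a_{\max}$ be the largest exponent $a$ that occurs in them. Let $M\geq d$ be at least as large as the lengths of all these brackets $[Z,Z']$.

Let $\mathfrak{f}$ be the free nilpotent Lie algebra of step $M$ with generators $\mathsf{X}_{j,a}$, $0\leq a\leq a_{\max}$. It is graded by bracket length. Let $\mathfrak{e}_j$ be the span of the generators with first index $j$. Replacing $X_{j,a}$ by $\mathsf{X}_{j,a}$ in the representation of $Y_\iota$ gives a homogeneous element $\eta_\iota\in\mathfrak{f}$. Put $\eta:=-\sum_\iota\eta_\iota$. Let $\mathfrak{n}$ be the span of all brackets
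\[
[\mathsf{X}_{j_1,a_1},[\ldots,[\mathsf{X}_{j_k,a_k},\eta_\iota]\ldots]],\qquad k\geq1,\quad\iota\in\mathcal{I}.
\]
This is a graded ideal with no component of degree one. In $\g:=\mathfrak{f}/\mathfrak{n}$, the image of $\eta$ is central, and it belongs to $W$ by Lemma~\ref{lem:leading}(b). Apply Proposition~\ref{prop:exact} in $\g$, and lift the Fourier coefficients to $\mathfrak{f}$. We obtain a basic signal $v$ with frequency vector $\omega$, and a trigonometric polynomial $P\colon\mathbb{T}^r\to\mathfrak{f}$, such that
\begin{equation}\label{eq:lift}
v^P(\theta)-\eta\in\mathfrak{n}\qquad\text{for all }\theta\in\mathbb{T}^r .
\end{equation}

Identify $\mathfrak{f}$, as a vector space, with the Lie polynomials of degree at most $M$. For $z\in\mathfrak{f}$, let $\operatorname{ev}(z)$ be the vector field obtained by substituting $X_{j,a}$ for $\mathsf{X}_{j,a}$. The control law is
\begin{equation}\label{eq:closedloop}
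\dot x=\operatorname{ev}\big(v(\varphi+t\omega)\big)(x).
\end{equation}
Since $v$ is basic, this has the form~\eqref{eq:law},~\eqref{eq:inputs}. Since the gap is positive, the frequencies are nonzero and have distinct absolute values. Negative signs can be absorbed into the polynomials and phases. Nothing so far depends on $F$.

Now let $x^*$ be a regular zero of a smooth map $F$. All fields $\operatorname{ev}(z)$ vanish to order $2$ at $x^*$, and brackets of more than $M$ of the $X_{j,a}$ vanish to order $M+2$. So $\operatorname{ev}$ preserves brackets up to fields that vanish to order $M+2$. Let $\Phi_{\theta,s}$ be the flow of $\operatorname{ev}(P(\theta))$. By compactness of the torus, these maps are defined for $0\leq s\leq1$ on a common neighborhood of $x^*$, where they are diffeomorphisms with $\Phi_{\theta,s}(\xi)=\xi+O(|\xi-x^*|^2)$.

Substitute $x=\Phi_{\theta,1}(\xi)$ with $\theta=\varphi+t\omega$ into~\eqref{eq:closedloop}. By the variation of constants formula for the derivative of a flow with respect to a parameter, we obtain $\dot\xi=X(\varphi+t\omega,\xi)$, where
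\[
X(\theta,\cdot)=\Phi_{\theta,1}^*\operatorname{ev}(v(\theta))-\int_0^1\Phi_{\theta,s}^*\operatorname{ev}(\dot P(\theta))\,\mathrm{d}s .
\]
Expand the pullbacks in $s$ by~\eqref{eq:pullback} and Taylor's formula. The remainders after $M$ terms are integrals of pullbacks of brackets of $M+1$ fields that vanish to order $2$. With $y=F(\xi)$, a comparison with~\eqref{eq:gauge} therefore gives
\[
X(\theta,\cdot)=\operatorname{ev}(v^P(\theta))+O(|y|^{M+2})=Y+\operatorname{ev}(v^P(\theta)-\eta)+O(|y|^{M+2}).
\]
By~\eqref{eq:lift}, the middle term is a combination of finitely many brackets from Lemma~\ref{lem:bounds}(b), with bounded coefficients. The last term is $O(|y|\Lambda)$ because $M\geq d$. Together with Lemma~\ref{lem:bounds}(a), this shows that $X$ satisfies~\eqref{eq:normalform}. Proposition~\ref{prop:descent} yields~\eqref{eq:rate} for $\xi$, uniformly in $\varphi$ and $t_0$. Since $|\xi-x^*|$ and $|x-x^*|$ are comparable, uniformly in $\theta$, the same estimate holds for $x$ with other constants $c,\rho$. \qed

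\section{Comparison to related approaches}\label{sec:discussion}
Theorem~\ref{thm:main} does not contradict the impossibility theorems quoted in the introduction. The mechanisms in~\cite{SaariSimon,Jordan83,HMC03} are time-invariant on the space of prices or strategies. Corollary~\ref{cor:prices} provides the property that is excluded in~\cite{Jordan83}, so time invariance is essential there. In the form of Remark~\ref{rmk:autonomous}, our rule is a time-invariant uncoupled rule with auxiliary states. It lies outside the class of~\cite{TS23,TS25} because these states have no rest point. The positive results in~\cite{ShammaArslan,TS23,TS25} give exponential stability with dynamics that are adapted to the game. Corollary~\ref{cor:games} gives a slower rate, but with one rule for all games of a given size and for all of their regular equilibria, completely mixed or not.

The loss of the exponential rate cannot be avoided by smooth rules that use only $t$, $x_j$ and $F_j(x)$. This follows from the trace argument of Hart and Mas-Colell~\cite{HMC03}, in the form of a volume estimate as in~\cite{Vlatakis}. Note that a universal rule $\dot x_j=f_j(t,x_j,F_j(x))$ must satisfy $f_j(t,s,0)=0$, since every point is a regular zero of some map.

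\begin{proposition}
Let $n\geq2$ and $F(x)=(x_2,\ldots,x_n,x_1)$. Suppose that $f_j(t,s,y)$ and its derivatives in $(s,y)$ up to order two are continuous, and bounded uniformly in $t$ for bounded $(s,y)$. Suppose also that $f_j(t,s,0)=0$. Then there are no $C,\varepsilon>0$ such that all solutions of $\dot x_j=f_j(t,x_j,F_j(x))$ that start near $0$ at time $0$ satisfy $|x(t)|\leq C(1+t)^{-1-\varepsilon}$ for all $t\geq0$.
\end{proposition}
\begin{proof}
Since $F_j$ does not depend on $x_j$, the divergence of the closed loop is $\sum_j\partial_sf_j(t,x_j,F_j(x))$. This is $O(|x|)$, uniformly in $t$. Under the stated bound, its integral along the solutions is uniformly bounded. By Liouville's formula, the volume of the image of a small ball stays bounded away from zero. This contradicts the bound.
\end{proof}

Several of our tools have a history. That time-varying feedback lets decentralized controllers signal through the plant goes back at least to Anderson and Moore~\cite{AndersonMoore}. Lie brackets along paths of a known directed graph are used for distributed optimization in~\cite{Michalowsky}, with synchronized inputs and practical stability as the conclusion. The replacement of brackets by fast oscillations in Lemma~\ref{lem:eliminate} follows the spirit of~\cite{SussmannLiu,Liu}. Asymptotic stability through oscillations that vanish at the target appears in~\cite{Morin,Grushkovskaya}, and our use of it is modeled on~\cite{SuttnerSun}.

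The law in~\cite{SuttnerSun} has amplitudes that depend on $\psi_j$ only. For the map in Example~\ref{exm:jordan}, every law of that form preserves volume and cannot be stabilizing. This is why the polynomials in $x_j$ are needed. To our knowledge, the balanced brackets of Section~\ref{sec:brackets}, the ordering of the candidate graphs in~\eqref{eq:Y}, and the exact realization for arbitrary phases in Proposition~\ref{prop:exact} are new.

Two limitations should be kept in mind. First, the methods in~\cite{Frihauf,Duerr,Rodrigues,FosterYoung,GermanoLugosi} observe only a scalar payoff, whereas~\eqref{eq:rule} uses the player's own payoff vector, as do the continuous-time dynamics in~\cite{TS23,TS25}. Second, the phases in~\eqref{eq:inputs} are free, but the proof requires the frequencies and polynomials to be implemented exactly. We do not claim that asymptotic stability survives errors in them.

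\section{Conclusions and future work}\label{sec:conclusions}
A universal uncoupled rule for local stability exists. Private sinusoids with arbitrary phases suffice to stabilize every regular zero of every smooth map, and hence every regular equilibrium of a finite game or an exchange economy. The exponent $d$ in our construction grows at least exponentially with $n$, and it would be interesting to know the smallest possible one. Explicit laws for small $n$ would also be of value. Further open questions are whether the frequencies can be left as free as the phases, as they are in~\cite{SuttnerSun}, and which degenerate equilibria a universal rule can stabilize.

\end{document}
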